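\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[super,numbers,compress]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,appendix}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\title{Optimal Designs for Incomplete and Complete Stepped Wedge Cluster Randomized Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The precision of a stepped wedge cluster randomized trial (SW-CRT) depends on when each cluster crosses over and on the periods in which it is observed. When every observed cluster-period carries a cost, the optimal design has been known only for two periods. Hooper and Girling conjectured that, for longer trials with exchangeable correlation, it is a staircase that acquires two corner cells once the correlation passes a threshold. We prove this conjecture for every number of periods. We obtain the allocation from a single scalar equation, show that it is unique except at the threshold, and show that the threshold decreases from $\sqrt3/2$ to a limit of about $0.728$ as the trial lengthens. We also solve the design problem for complete trials, where the cost is per cluster, under any completely monotone correlation. This class includes the usual decay models. The optimal design uses a window of consecutive crossover times, with weights determined by an electrical network built from within-cluster contrasts. For exponential decay we give the design in closed form. Investigators can use these results to find provably optimal designs without searching the design space.
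\medskip\newline
\textbf{Keywords:} Stepped wedge, cluster randomized trials, optimal design, staircase design, correlation decay

\section{Background}

In a stepped wedge cluster randomized trial (SW-CRT), clusters move from control to intervention at randomized times and do not move back. These trials are usually planned under a linear mixed model with a fixed effect for each period and correlated outcomes within each cluster.\cite{HH,HT} Given such a model and a budget, investigators must decide how many clusters cross over at each time and when their outcomes are measured. The answer depends on whether the main expense is recruiting a cluster or collecting data from it.

When data collection is the main expense, it is natural to consider incomplete designs, which leave some cluster-periods unobserved. The information in a SW-CRT is concentrated next to the crossovers and in two corners of the design diagram.\cite{KF} This observation and related numerical work\cite{HKF} have led to staircase designs, which observe clusters only around their crossovers.\cite{Grantham} Allocations within a prescribed staircase have also been studied.\cite{PS} Hooper and Girling recently posed the problem of optimizing over \emph{all} incomplete designs with a given number of observed cluster-periods, and they solved it for two periods.\cite{HG} For more periods and exchangeable correlation, they conjectured from a greedy search that the optimum flips, as the correlation grows, from a staircase to a staircase with added ``hot-spots'' in the off-diagonal corners. They left open both the proof and an expression for the threshold.

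When recruitment is the main expense, every cluster is observed in every period. Optimal complete designs are known explicitly for exchangeable correlation.\cite{Lawrie,GH,Zhan} Xiong et al.\ allow lagged effects and covariates, with errors that are serially uncorrelated given the unit effects.\cite{Xiong} In many trials, however, the correlation decays with the time between measurements.\cite{Kasza,Li} Optimal allocations under exponential decay have been computed,\cite{Moerbeek} and general algorithms are available. But as the review of Watson et al.\ notes, the derivations of the explicit solutions do not extend to these models, and rounding a computed allocation to whole clusters need not give an optimal design.\cite{Watson}

In Section \ref{Methods}, we solve both problems. For incomplete designs, we show that no cluster should be observed more than twice, and we reduce the remaining problem to a recursion along the staircase. This proves the conjecture and determines the threshold. For complete designs, we work with within-cluster contrasts between consecutive periods, which Kennedy-Shaffer et al.\ used to construct their crossover estimator.\cite{KS} The covariance matrix of these contrasts defines an electrical network on the crossover times. The design problem then becomes the maximum variance problem on a graph studied by Devriendt et al.\cite{Dev} Our contribution there is to determine the support of the solution for every completely monotone correlation, and to solve the exponential decay model explicitly.

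In Section \ref{Results}, we evaluate the thresholds and the designs in several examples. In Section \ref{Discussion}, we consider their implications and limitations. Theorems and proofs are given in the appendices.

\section{Methods}\label{Methods}

\subsection{Setting and Notation}

Consider a trial with $T\ge2$ periods. A \emph{sequence} is a pair $(s,A)$, where $s\in\{0,\ldots,T\}$ is the last period on control and $A\subseteq\{1,\ldots,T\}$ is the nonempty set of observed periods. Its treatment vector $x_s$ has entries $x_s(t)=1\{t>s\}$. Sequences that give the same treatments in the same observed periods are identified. For a cluster $i$ in sequence $(s,A)$, the mean outcome in period $t\in A$ is
\[ Y_{i,t}=\theta_t+\beta x_s(t)+\epsilon_{i,t}. \]
The errors have mean zero, are independent across clusters, and have within-cluster covariance $\Sigma_{tt'}=\gamma(|t-t'|)$. Write $\|u\|_A^2=u_A^\top\Sigma_A^{-1}u_A$, where subscripts restrict to the periods in $A$. If $n_{s,A}$ clusters follow sequence $(s,A)$, the precision (inverse variance) of the generalized least squares estimator of $\beta$ is
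\begin{equation}\label{prec}
P=\min_{\theta\in\mathbb R^T}\sum_{(s,A)}n_{s,A}\,\|x_s-\theta\|_A^2 .
\end{equation}
The \emph{incomplete} problem is to maximize $P$ subject to $\sum n_{s,A}|A|=N$. The \emph{complete} problem is to maximize $P$ for $I$ clusters, all with $A=\{1,\ldots,T\}$. As in the conjecture, the $n_{s,A}$ are nonnegative real numbers, except in Section \ref{Exact}.

We assume throughout that $0<\gamma(1)<\gamma(0)$ and that $\gamma$ is \emph{completely monotone}:
\begin{equation}\label{CM}
\gamma(h)=\int_{[0,1]}r^h\,\mu(dr),\qquad h=0,1,2,\ldots,
\end{equation}
for a finite nonnegative measure $\mu$, with $0^0=1$. Then $\Sigma$ is positive definite. The class includes
\begin{equation}\label{decay}
\gamma(h)=\sigma^2 1\{h=0\}+\tau^2r^h+\omega^2,
\end{equation}
which allows sampling error, a decaying cluster effect, and a permanent cluster or cohort effect. It also includes sums of several exponential terms and power law decay. We write $\rho=\gamma(1)/\gamma(0)$. The correlation is \emph{exchangeable} if $\gamma(h)=\gamma(1)$ for all $h\ge1$.

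\subsection{Existing designs for comparison}

First, for the incomplete problem with $T=2$, the minimum variance is $\gamma(0)(1+\sqrt{1-\rho})^2/N$ when $\rho\le\sqrt3/2$ and $4\gamma(0)(1+\rho)^2(1-\rho)/N$ otherwise.\cite{HG} The first value is attained by a dog-leg design,\cite{HB} and the second by a complete design.

Second, for the complete problem with exchangeable covariance $\sigma^21\{h=0\}+\tau^2$, the optimal design gives the proportion $\tau^2/(\sigma^2+T\tau^2)$ to each of $s=1,\ldots,T-1$. The remainder is split equally between the parallel arms $s=0$ and $s=T$.\cite{GH,Zhan}

\subsection{Incomplete designs}\label{Incomplete}

Suppose that the correlation is exchangeable. For $1\le t\le T-1$, \emph{step} $t$ is the sequence $(t,\{t,t+1\})$, which is observed once on either side of its crossover. A \emph{staircase} consists of the $T-1$ steps and the two \emph{single} sequences $(0,\{1\})$ and $(T,\{T\})$. A \emph{staircase with corners} replaces the single sequences by the \emph{corner} sequences $(0,\{1,T\})$ and $(T,\{1,T\})$, and so adds the two hot-spots. We construct the design as follows:

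\begin{enumerate}
\item For $D\ge0$, define
\[ V_1(D)=(1+D)^2,\qquad V_2(D)=\frac{D^2}{1-\rho}+\frac1{1+\rho},\qquad V(D)=\max\{V_1(D),V_2(D)\}. \]
Let $\bar D\in(0,1)$ solve $V(\bar D)=1/(1-\rho)$.

\item For $0\le D\le\bar D$, set $m_1=-D$ and $m_{t+1}=g(m_t)$, where $V=V(D)$ and
\begin{equation}\label{rec}
g(m)=\min\Big\{1,\;1+\rho(1+m)-\sqrt{(1-\rho^2)\,[\,2V-(1+m)^2\,]_+}\Big\}.
\end{equation}
Choose $D$ so that $m_T=D$. The solution is unique and can be found by bisection.

\item Put $a_t=1+m_t$, $b_t=1-m_t$ and $w_1=1$. For $t=1,\ldots,T-1$, allocate $n_t$ clusters to step $t$, where
\begin{equation}\label{weights}
n_t=\frac{(1-\rho^2)\,w_t}{a_t+\rho b_{t+1}},\qquad w_{t+1}=w_t\,\frac{b_{t+1}+\rho a_t}{a_t+\rho b_{t+1}}.
\end{equation}

\item If $V_1(D)\ge V_2(D)$, allocate $1/(1+D)$ clusters to each single sequence. Otherwise, allocate $(1-\rho)/(2D)$ clusters to each corner sequence. Rescale all allocations to meet the budget $N$.
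\end{enumerate}

\subsubsection{Properties of the design}

This design is optimal among all incomplete designs, whatever their observation patterns, and its variance is $4\gamma(0)/\{NV(D)\}$; see Theorem \ref{ThmInc} in Appendix \ref{appA}. There is exactly one threshold $\rho_T$. The unique optimal design is a staircase for $\rho<\rho_T$ and a staircase with corners for $\rho>\rho_T$. To find the threshold, put
\begin{equation}\label{D0}
D_0(\rho)=\frac1\rho\left(1-\rho+\sqrt{\frac{1-\rho}{1+\rho}}\right),
\end{equation}
and let $\rho_\infty$ solve $(1-\rho)\{1+D_0(\rho)\}^2=1$. Then $\rho_T$ is the unique value in $(\rho_\infty,1)$ for which the recursion (\ref{rec}), run with $D=D_0(\rho)$, ends at $m_T=D_0(\rho)$. The thresholds decrease from $\rho_2=\sqrt3/2$ to $\rho_\infty$; see Theorem \ref{ThmFlip}. Together these results prove the conjecture of Hooper and Girling.

\subsubsection{Decaying correlation}

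The variance of a staircase depends only on $\gamma(0)$ and $\gamma(1)$. For every covariance of the form (\ref{CM}), a suitably weighted staircase is within a factor $1+O(T^{-2})$ of the minimum variance over all designs, for fixed $\rho$. Also, when $\rho\le\rho_T$, the staircase above remains optimal among designs with at most two observations per cluster. See Corollary \ref{CorDecay}.

\subsection{Complete designs}\label{Complete}

Now allow any covariance of the form (\ref{CM}), and let $K=\Sigma^{-1}$. A \emph{window} is a set of at least two consecutive values of $s$. Let $S$ be the window of permitted crossover times. For example, $S=\{1,\ldots,T-1\}$ requires each cluster to start on control and finish on intervention. If a proportion $p_s$ of clusters follows $x_s$, the minimum in (\ref{prec}) is attained at $F=\sum_sp_sx_s$, the vector of proportions treated in each period. Hence
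\begin{equation}\label{R}
P=\frac I2\,p^\top Rp,\qquad R_{ss'}=(x_s-x_{s'})^\top K(x_s-x_{s'}).
\end{equation}
We construct the design as follows:
\begin{enumerate}
\item Start with $W=S$.
\item Find the unique vector $\kappa^W$, indexed by $W$, whose entries sum to one and for which all entries of $R_W\kappa^W$ are equal. This requires solving one linear system.
\item If $\kappa^W$ is negative at one or both ends of $W$, delete those ends and return to step 2. Otherwise, use $\kappa^W$ as the allocation.
\end{enumerate}

\subsubsection{Properties of the design}

Although the procedure inspects only the two end weights, its output is always nonnegative and is the unique optimal allocation. The optimal design uses every crossover time between the first and the last that it uses. See Theorem \ref{ThmWindow} in Appendix \ref{appB}. This property can fail for covariances that are only convex and decreasing, as the remark after that theorem shows.

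\subsubsection{Exponential decay}

Take (\ref{decay}) with $\omega=0$, $\sigma^2,\tau^2>0$ and $r=e^{-\lambda}\in(0,1)$. Define $\delta=(\tau^2/\sigma^2)\sinh\lambda$, and define positive constants $\alpha,\eta,\psi,E$ by
\begin{gather*}
\cosh\alpha=\cosh\lambda+\delta,\qquad \tanh\eta=\frac{\tanh(\lambda/2)}{\tanh(\alpha/2)},\qquad \psi=\eta+\frac{\alpha T}2,\\
E=\frac{\delta}{2(\cosh\alpha-1)(\cosh2\alpha-\cosh\lambda)\sinh2\psi}.
\end{gather*}
For an integer $0\le k<T/2$, put $\ell=T/2-k$, $\zeta=\eta+\alpha k$, and
\begin{gather*}
J(x)=2\cosh\zeta\cosh\tfrac\alpha2\cosh(x\ell)\sinh\tfrac x2+2\sinh\zeta\sinh\tfrac\alpha2\sinh(x\ell)\cosh\tfrac x2,\\
C_1=\frac{\delta}{J(\lambda)}\left\{\frac{\sinh\zeta}{2\sinh(\alpha/2)}+EJ(2\alpha)\right\},\qquad C_2=E(\cosh2\alpha-\cosh\alpha).
\end{gather*}
Let $F_t=0$ for $t\le k$, $F_t=1$ for $t>T-k$, and otherwise
\begin{equation}\label{closed}
F_t=\tfrac12+C_1\sinh(\lambda y)+C_2\sinh(2\alpha y),\qquad y=t-\tfrac{T+1}2 .
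\end{equation}
For $S=\{k_0,\ldots,T-k_0\}$, the optimal proportion treated in period $t$ is $F_t$, evaluated at the smallest $k\ge k_0$ for which $F_{k+1}\ge0$; see Theorem \ref{ThmExp} in Appendix \ref{appC}. Since $C_1,C_2>0$, the allocation is U-shaped over the interior of the window.

\subsubsection{Whole numbers of clusters}\label{Exact}

For any covariance (\ref{CM}), an exactly optimal assignment of $I$ whole clusters can be found by a network flow algorithm, in a number of operations polynomial in $T$ and $\log I$. See Corollary \ref{CorExact}.

\section{Results}\label{Results}

The values in this section are rounded evaluations of the formulas above. No proof depends on them.

\subsection{Incomplete designs}

Table \ref{T1} gives the threshold for several trial lengths. Below $\rho_\infty$, corner cells should not be used in a trial of any length. Above $\sqrt3/2$, they should always be used. Table \ref{T2} gives two optimal designs with five periods, one on each side of the threshold. In both, the central steps receive slightly more clusters than the outer steps.

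\begin{table}[!ht]
\centering
\caption{Correlation above which the optimal incomplete design uses the corners}\label{T1}
\begin{tabular}{lcccccc}
\toprule
$T$ & 2 & 3 & 4 & 5 & 6 & $\infty$\\
\midrule
$\rho_T$ & 0.866 & 0.815 & 0.790 & 0.776 & 0.767 & 0.728\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[!ht]
\centering
\caption{Optimal proportions of clusters for $T=5$ (0: control; 1: intervention; X: unobserved)}\label{T2}
\begin{tabular}{cccc}
\toprule
\multicolumn{2}{c}{$\rho=0.5$} & \multicolumn{2}{c}{$\rho=0.9$}\\
Sequence & Proportion & Sequence & Proportion\\
\midrule
\texttt{1XXXX} & 0.189 & \texttt{1XXX1} & 0.098\\
\texttt{01XXX} & 0.148 & \texttt{01XXX} & 0.197\\
\texttt{X01XX} & 0.163 & \texttt{X01XX} & 0.205\\
\texttt{XX01X} & 0.163 & \texttt{XX01X} & 0.205\\
\texttt{XXX01} & 0.148 & \texttt{XXX01} & 0.197\\
\texttt{XXXX0} & 0.189 & \texttt{0XXX0} & 0.098\\
\midrule
\multicolumn{2}{c}{Variance $2.33\,\gamma(0)/N$} & \multicolumn{2}{c}{Variance $0.61\,\gamma(0)/N$}\\
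\bottomrule
\end{tabular}
\end{table}

\subsection{Complete designs}

Table \ref{T3} gives optimal allocations for eight periods when all crossover times are permitted. The first row is the known exchangeable solution, which always includes parallel arms. The second row shows that moderate decay can remove these arms entirely. In the third row, equal allocation to $s=1,\ldots,7$ has efficiency $93\%$, and the parallel design has efficiency $67\%$.

\begin{table}[!ht]
\centering
\caption{Optimal complete designs for $T=8$ under (\ref{decay}) with $\omega=0$}\label{T3}
\begin{tabular}{ccccccc}
\toprule
$\tau^2/\sigma^2$ & $r$ & $p_0=p_8$ & $p_1=p_7$ & $p_2=p_6$ & $p_3=p_5$ & $p_4$\\
\midrule
5 & 1 & 0.073 & 0.122 & 0.122 & 0.122 & 0.122\\
5 & 0.8 & 0 & 0.190 & 0.132 & 0.120 & 0.117\\
1 & 0.8 & 0.123 & 0.159 & 0.099 & 0.081 & 0.077\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{Discussion}

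These results give a theoretical basis for two designs that are already in use. When the budget counts observed cluster-periods and the correlation is exchangeable, the optimum over exponentially many possible sequences uses only $T+1$ of them. None has more than two observations. When the budget counts clusters and the correlation is completely monotone, the optimum is always a wedge with no skipped steps. Decay changes the width of the wedge and its weights.

We have not determined the exact optimal \emph{incomplete} design under decaying correlation. Corollary \ref{CorDecay} bounds the possible gain over a staircase, but it does not exclude a gain from observing some clusters three or more times. Budgets that charge for both clusters and cluster-periods are another natural extension.

All of the results assume equal cluster-period sizes, a known covariance, and an immediate and constant treatment effect. The last assumption deserves particular attention for staircase designs, which observe only the first period after each crossover. Investigators who expect delayed effects should weigh that concern against the precision gained.

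\clearpage
\appendix
\appendixpage
\numberwithin{equation}{section}

\section{Proofs of theorems for incomplete designs}\label{appA}

In this appendix we rescale so that $\gamma(0)=1$. Given $m\in\mathbb R^T$, take $\theta=(\one+m)/2$ and call $u=2(x_s-\theta)$ the residual vector of a sequence. Its entries are $b_t=1-m_t$ on intervention and $-a_t=-(1+m_t)$ on control. For two periods with correlation $\rho$ and residuals $u,u'$, the quantity $\|\cdot\|_A^2/2$ equals
\begin{equation}\label{q}
q(u,u')=\frac{(u-u')^2}{4(1-\rho)}+\frac{(u+u')^2}{4(1+\rho)}=\frac{u^2+u'^2-2\rho uu'}{2(1-\rho^2)}.
\end{equation}
The first lemma is a form of the equivalence theorem for $c$-optimal designs.\cite{HDP}

\begin{lemma}\label{LemCert}
Suppose that $m$, $V>0$ and a design with budget $N$ satisfy:
\begin{enumerate}
\item[(i)] $\|u\|_A^2\le V|A|$ for every sequence, with equality for each sequence used;
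\item[(ii)] $\sum n_{s,A}\Sigma_A^{-1}u_A=0$, where each vector is extended by zeros outside $A$.
\end{enumerate}
Then the design is optimal, with variance $4/(NV)$. Moreover, every optimal design satisfies (ii) and uses only sequences that give equality in (i).
\end{lemma}

\begin{proof}
By (\ref{prec}), any design has $P\le\frac14\sum n_{s,A}\|u\|_A^2\le NV/4$. The first inequality is an equality exactly when $\theta$ minimizes the sum, which is (ii). The second is an equality exactly when every sequence used gives equality in (i).
\end{proof}

\begin{lemma}\label{LemTwo}
Let $\Sigma$ be an exchangeable correlation matrix of order $n\ge3$. Let $u\in\mathbb R^n$ have distinct entries, with minimum $u_-$ and maximum $u_+$. If $u_-^2\le V$, $u_+^2\le V$ and $q(u_-,u_+)\le V$, then $u^\top\Sigma^{-1}u<nV$.
\end{lemma}

\begin{proof}
The quadratic form is strictly convex, and $u$ is not a vertex of the cube $[u_-,u_+]^n$. It therefore suffices to prove the weak inequality at the vertices. Changing all signs if necessary, consider a vertex with $i$ entries equal to $u_-$ and at least $i$ entries equal to $u_+$. Put $d=(u_+-u_-)/2$ and $e=(u_++u_-)/2$. By (\ref{q}), $d^2/(1-\rho)+e^2/(1+\rho)\le V$.

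Begin with $i$ entries of each kind. If $i\ge1$, their quadratic form is
\[ 2i\left\{\frac{d^2}{1-\rho}+\frac{e^2}{1+(2i-1)\rho}\right\}\le2iV. \]
Now append the remaining entries $u_+$ one at a time. Appending to an empty vector gives $u_+^2\le V$. Otherwise, suppose that there are already $j$ entries with mean $\bar u$, and put $\nu=(1-\rho)/\{1+(j-1)\rho\}\in(0,1)$. By the linear prediction formula, the form increases by
\[ \frac{\{u_+-(1-\nu)\bar u\}^2}{1-\rho+\rho\nu}. \]
At least half of the existing entries equal $u_+$, so $0\le u_+-\bar u\le d$. By convexity of the square, the numerator satisfies
\[ \{\nu u_++(1-\nu)(u_+-\bar u)\}^2\le\nu V+(1-\nu)(1-\rho)V=(1-\rho+\rho\nu)V. \]
Each appended entry thus adds at most $V$.
\end{proof}

\begin{theorem}\label{ThmInc}
Suppose that $T\ge2$ and that the correlation is exchangeable, with $0<\rho<1$. The equation $m_T=D$ in Section \ref{Incomplete} has a unique solution in $(0,\bar D)$. The resulting design is optimal for the incomplete problem, with variance $4/\{NV(D)\}$. If $V_1(D)\ne V_2(D)$, it is the only optimal design. If $V_1(D)=V_2(D)$, both choices of end sequences are optimal.
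\end{theorem}

\begin{proof}
\emph{The recursion.} The function $V(D)$ is continuous and strictly increasing, with $V(0)<1/(1-\rho)<V(1)$, so $\bar D$ is well defined. Let $0\le D\le\bar D$ and $-1\le m\le1$. If $g(m)<1$, then the square root in (\ref{rec}) is positive, and $a=1+m$ and $b=1-g(m)$ satisfy
\begin{equation}\label{ellipse}
a^2+b^2+2\rho ab=2(1-\rho^2)V,\qquad\text{that is,}\qquad q(-a,b)=V.
\end{equation}
By (\ref{q}), $a+b\le2\sqrt{(1-\rho)V}\le2$, which says that $g(m)\ge m$. So $g$ maps $[-1,1]$ into itself, and $g(m)>m$ whenever $m<1$ and $D<\bar D$.

Also, $g$ is continuous, nondecreasing in $m$, and nonincreasing in $V$. Hence $m_T-D$ is continuous and strictly decreasing in $D$. It is positive at $D=0$. At $D=\bar D$ we have $g(0)=0$, so all $m_t\le0$ and $m_T-D$ is negative. This gives a unique root, which we fix from now on. Then
\[ -1<-D=m_1<m_2<\cdots<m_T=D<1, \]
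and each pair $(a_t,b_{t+1})$ is positive and satisfies (\ref{ellipse}). That equation is symmetric in $a$ and $b$ and has at most one positive solution $b$ for each $a>0$. The sequence $-m_{T+1-t}$ therefore obeys the same recursion from the same initial value, so $m_{T+1-t}=-m_t$. The ratios $w_{t+1}/w_t$ in (\ref{weights}) then cancel in pairs, with the middle ratio equal to one when $T$ is even. Thus $w_T=w_1=1$.

\emph{Condition (i).} We consider each type of sequence.

With one observation, $u^2\le(1+D)^2=V_1\le V$. Equality holds only for the two single sequences, and only if $V=V_1$.

With two observations, on control in period $t$ and on intervention in period $t'>t$, we have $0<b_{t'}\le b_{t+1}$. So $q(-a_t,b_{t'})\le q(-a_t,b_{t+1})=V$, with equality only for step $t$.

With two observations on intervention, the residuals lie in the square $[1-D,1+D]^2$. At its vertices, $q$ equals either $V_2$ or $(1\pm D)^2/(1+\rho)<V_1$. By strict convexity, $q\le V$, with equality only if $A=\{1,T\}$ and $V=V_2$. The same holds for two observations on control.

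With three or more observations, the residuals are distinct, because $m_t$ is strictly increasing and $b_t>0>-a_{t'}$. The smallest and largest residuals obey the bounds just proved. Lemma \ref{LemTwo} then gives strict inequality in (i).

\emph{Condition (ii).} One cluster in step $t$ contributes
\[ \frac1{1-\rho^2}\big(-(a_t+\rho b_{t+1}),\;b_{t+1}+\rho a_t\big) \]
in periods $(t,t+1)$. So $n_t$ clusters contribute $(-w_t,w_{t+1})$. Summed over the steps, the contributions cancel except for $(-1,1)$ in periods $(1,T)$. In those two periods, the single sequences contribute $(1+D,0)$ and $(0,-1-D)$ per cluster. The corner sequences contribute
\[ \frac{D}{1-\rho}\,(1,-1)\pm\frac1{1+\rho}\,(1,1) \]
per cluster. Either allocation in step 4 of the construction therefore contributes $(1,-1)$ in total. Thus (ii) holds, and Lemma \ref{LemCert} gives optimality.

\emph{Uniqueness.} If $V_1\ne V_2$, an optimal design can use only the steps and one pair of end sequences. Condition (ii) in periods $2,\ldots,T-1$ determines the step allocations up to a common factor. The two end vectors are linearly independent, so (ii) in periods $1$ and $T$ determines their allocations. The budget fixes the common factor.
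\end{proof}

\begin{theorem}\label{ThmFlip}
For each $T\ge2$, the equation defining $\rho_T$ in Section \ref{Incomplete} has exactly one solution in $(\rho_\infty,1)$. The unique optimal design is a staircase if $\rho<\rho_T$ and a staircase with corners if $\rho>\rho_T$. Both are optimal at $\rho_T$. Moreover, $\sqrt3/2=\rho_2>\rho_3>\cdots$ and $\rho_T\to\rho_\infty$.
\end{theorem}

\begin{proof}
The quadratic
\[ V_2(D)-V_1(D)=\frac{\rho D^2}{1-\rho}-2D-\frac\rho{1+\rho} \]
has the single positive root $D_0=D_0(\rho)$ in (\ref{D0}). So, for $D>0$, the sign of $V_2-V_1$ is the sign of $D-D_0$. Both $D_0$ and $(1-\rho)(1+D_0)^2$ decrease strictly from $\infty$ to $0$ as $\rho$ increases over $(0,1)$. Hence $\rho_\infty$ is well defined. For $\rho\le\rho_\infty$ we have $D_0\ge\bar D$, and Theorem \ref{ThmInc} gives a staircase.

For $\rho\ge\rho_\infty$ we have $D_0\le\bar D$. Run the recursion with $D=D_0$, and let $H_T(\rho)=m_T-D_0$. Since $m_T-D$ is strictly decreasing in $D$, the root in Theorem \ref{ThmInc} lies above, at or below $D_0$ according as $H_T$ is positive, zero or negative.

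As $\rho$ increases, $m_1=-D_0$ increases and $V=(1+D_0)^2$ decreases. In (\ref{rec}), the term $\rho(1+m)$ does not decrease and the square root does not increase. By induction, each $m_t$ is nondecreasing in $\rho$. Thus $H_T$ is continuous and strictly increasing. It is negative at $\rho_\infty$, where $D_0=\bar D$. For $\rho$ near one, $m_2=1$ and $H_T$ is positive. So $H_T$ has exactly one zero, $\rho_T$, and the description of the optimal designs follows.

At $\rho=\rho_T$, we have $m_{T+1}>m_T=D_0$, so $\rho_{T+1}<\rho_T$. For any fixed $\rho>\rho_\infty$, the continuous function $g(m)-m$ is positive on $[-1,D_0]$. Hence $H_T(\rho)>0$ for large $T$, which shows that $\rho_T\to\rho_\infty$. Finally, at $\rho=\sqrt3/2$ we have $D_0=2\sqrt3-3$, and $a=b=1-D_0$ solves (\ref{ellipse}). So $H_2(\sqrt3/2)=0$.
\end{proof}

\begin{corollary}\label{CorDecay}
Let $\gamma$ satisfy (\ref{CM}), with $\gamma(0)=1$ and $\gamma(1)=\rho\in(0,1)$.
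\begin{enumerate}
\item[(a)] If $\rho\le\rho_T$, the staircase of Theorem \ref{ThmInc} is optimal among designs with at most two observations per cluster.
\item[(b)] Every design has variance at least $4(1-\rho)/N$, and some staircase has variance at most
\[ \frac{4(1-\rho)}N\left\{1+\frac{1+\rho}{1-\rho}\Big(1-\cos\frac\pi{T+1}\Big)\right\}^2 . \]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For fixed residuals, (\ref{q}) is convex in the correlation. It is at most $V$ at correlation $\rho$, and also at correlation $0$ because each squared residual is at most $V$. All the correlations lie in $[0,\rho]$, so (i) holds for every sequence with $|A|\le2$. The calculations for the sequences in the staircase are unchanged, and the proof of Lemma \ref{LemCert} applies within this class.

(b) Draw $r$ from $\mu$, and then cut each gap between adjacent periods independently with probability $1-r$. Let $\Pi_{tt'}$ indicate that $t$ and $t'$ lie in the same resulting block. Then $\Sigma=\mathbb E\,\Pi$, and each gap is cut with probability $1-\rho$.

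Take $m=0$, so that $u$ has entries $\pm1$ and at most one change of sign. With probability at least $1-\rho$, $u$ is constant on each block. On that event, the Cauchy--Schwarz inequality over the blocks meeting $A$ gives $(z^\top u)^2\le|A|\,z^\top\Pi z$ for each $z$ supported on $A$. Therefore
\[ \|u\|_A^2=\sup_z\frac{(z^\top u)^2}{z^\top\Sigma z}\le\frac{|A|}{1-\rho}, \]
and (\ref{prec}) gives the lower bound.

For the upper bound, take $w_t\propto\sin^2\{\pi t/(T+1)\}$ for $t=0,\ldots,T+1$, with sum one. Regard the single sequences as steps $0$ and $T$. Estimate $\beta$ by the $w_t$-weighted average of the within-period differences between intervention and control means. This estimator is unbiased and has variance $\sum_{t=0}^T\sigma_t^2/n_t$, where
\[ 2\sigma_t^2=(1-\rho)(w_t+w_{t+1})^2+(1+\rho)(w_{t+1}-w_t)^2 . \]
Each cluster costs at most two, so taking $n_t\propto\sigma_t$ gives variance at most $(\sum_t\sqrt2\,\sigma_t)^2/N$. We use $\sqrt{1+x}\le1+x/2$ and $(w'-w)^2\le2(w+w')(\sqrt{w'}-\sqrt w)^2$ to obtain
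\[ \sqrt2\,\sigma_t\le\sqrt{1-\rho}\left\{w_t+w_{t+1}+\frac{1+\rho}{1-\rho}\big(\sqrt{w_{t+1}}-\sqrt{w_t}\big)^2\right\}. \]
The result follows because $\sum_t(\sqrt{w_{t+1}}-\sqrt{w_t})^2=2-2\cos\{\pi/(T+1)\}$.
\end{proof}

\section{Proofs of theorems for complete designs}\label{appB}

Write $h=K\one$ and $c_{tt'}=-K_{tt'}$ for $t\ne t'$. Put
\[ v_t=K_{1t}/\sqrt{K_{11}},\qquad \tilde v_t=v_{T+1-t},\qquad U_t=v_1+\cdots+v_t. \]
The matrix $K-vv^\top$ is the inverse covariance of periods $2,\ldots,T$, padded with zeros. Likewise, $K-\tilde v\tilde v^\top$ is that of periods $1,\ldots,T-1$. Stationarity therefore gives the Gohberg--Semencul identity\cite{GS}
\begin{equation}\label{GSeq}
K_{t+1,t'+1}-K_{tt'}=v_{t+1}v_{t'+1}-\tilde v_t\tilde v_{t'},\qquad1\le t,t'\le T-1.
\end{equation}
Summing over $t'$ gives $h_{t+1}-h_t=U_T(v_{t+1}-\tilde v_t)$. Since $h_1=v_1U_T$,
\begin{equation}\label{rowsum}
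h_t=U_T\Big(U_t-\sum_{j<t}\tilde v_j\Big).
\end{equation}

The next proof represents $\Sigma$ by a planar network. It uses a discrete version of the extension technique,\cite{KM} and a crossing argument of the kind familiar for circular planar networks.\cite{CIM}

\begin{lemma}\label{LemK}
Under (\ref{CM}):
\begin{enumerate}
\item[(a)] $c_{tt'}\ge0$, $U_1\ge\cdots\ge U_T>0$, and $h_t\ge U_TU_t>0$;
\item[(b)] $c_{t_1t_3}/h_{t_1}\le c_{t_2t_3}/h_{t_2}$ whenever $t_1<t_2<t_3$;
\item[(c)] $c_{t,t+1}>0$ for $1\le t<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), it is enough to show that $c_{tt'}\ge0$ and $h_t\ge0$. Indeed, then $v_t\le0$ for $t\ge2$, so $U_t$ is nonincreasing, and $U_T=h_1/v_1\ge0$. If $U_T=0$, then (\ref{rowsum}) gives $K\one=0$, which is impossible. The rest of (a) follows from (\ref{rowsum}).

These weak inequalities, and (b) with denominators cleared, are preserved under limits. We may thus assume that $\mu$ has $M\ge2$ atoms $r_j\in(0,1)$, with masses $\mu_j>0$. Put $\nu_j=\mu_j(r_j^{-1}-r_j)$, and rescale $\gamma$ so that $\sum_j\nu_j=1$.

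\emph{The network.} Let $\Lambda z(t)=2z(t)-z(t-1)-z(t+1)$ on $\mathbb Z$, and let $\beta_j=r_j+r_j^{-1}-2>0$. The kernel of $(\Lambda+\beta_j)^{-1}$ is $r_j^{|t-t'|}/(r_j^{-1}-r_j)$. So $\gamma$ is the kernel of $\sum_j\nu_j(\Lambda+\beta_j)^{-1}$.

The three-term recurrence for the orthonormal polynomials of the measure with masses $\nu_j$ at $\beta_j$ supplies a symmetric tridiagonal $M\times M$ matrix $B$. It has eigenvalues $\beta_j$ and orthonormal eigenvectors $\phi_j$ with $\phi_j(1)^2=\nu_j$. After alternating sign changes, its entries next to the diagonal are negative. Being positive definite, $B$ then has an entrywise positive inverse. Let $\xi$ be the last column of $B^{-1}$, scaled so that $\xi_1=1$.

For $w\in\mathbb R^T$, extended by zeros to $\mathbb Z$, define on the grid $\mathbb Z\times\{1,\ldots,M\}$
\[ f(t,n)=\xi_n^{-1}\sum_j\phi_j(n)\phi_j(1)\,\big[(\Lambda+\beta_j)^{-1}w\big](t). \]
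Then $f\to0$ as $|t|\to\infty$. At the \emph{observed sites} $(t,1)$, $1\le t\le T$, we have $f(t,1)=(\Sigma w)_t$. Applying $\Lambda+B$ to $\xi_nf(t,n)$ and multiplying by $\xi_n$ gives, at each site $z=(t,n)$,
\begin{equation}\label{grid}
\sum_{z'\sim z}C_{zz'}\{f(z)-f(z')\}+\xi_n(B\xi)_nf(z)=w_t1\{n=1\}.
\end{equation}
Here $C_{zz'}=\xi_n^2$ on horizontal edges and $C_{zz'}=|B_{nn'}|\xi_n\xi_{n'}$ on vertical edges. The coefficient $\xi_n(B\xi)_n$ is positive on the top row $n=M$ and zero elsewhere.

Fix a level $L>0$. We use two maximum principles.

(M1) Every component of $\{f>L\}$ contains an observed site. The component is finite, and at its rightmost maximizer the left side of (\ref{grid}) is positive.

(M2) Every component of $\{f<L\}$ contains an observed site or meets the top row. If it misses the top row, it is finite, since $f<L$ on all distant columns. At its rightmost minimizer, the left side of (\ref{grid}) is then negative.

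\emph{Signs.} Take $w=h$, so that $f=1$ at the observed sites. By (M1), $f\le1$ everywhere, and (\ref{grid}) gives $h_t\ge0$. Next take $w$ to be column $t'$ of $K$. At the observed sites, $f=1\{t=t'\}$. Applying (M1) to $-f$ gives $f\ge0$ everywhere, and (\ref{grid}) gives $K_{tt'}\le0$ for $t\ne t'$. This proves (a).

\emph{Crossing.} If (b) fails, choose $L$ with $c_{t_2t_3}/h_{t_2}<L<c_{t_1t_3}/h_{t_1}$. Let $w$ be $Lh$ plus column $t_3$ of $K$. Then $f=L$ at every observed site except $(t_3,1)$, where $f=L+1$. Also $w_{t_1}<0<w_{t_2}$.

By (\ref{grid}), the site $(t_1,1)$ has a neighbor with $f>L$. By (M1), a path through $\{f>L\}$ joins it to $(t_3,1)$. Similarly, $(t_2,1)$ has a neighbor with $f<L$. By (M2), a path through $\{f<L\}$ joins it to the top row. These two paths share no site. This is impossible in a planar strip, because $t_1<t_2<t_3$. Hence (b) holds.

Finally, return to general $\mu$. By (b) and its time reversal, $c_{t,t+1}=0$ would force $c_{jj'}=0$ for all $j\le t<j'$. Then $K$ and $\Sigma$ would be block diagonal, contradicting $\gamma(1)>0$.
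\end{proof}

\begin{lemma}\label{LemConcave}
For $1\le s\le T-1$ and $s'\ne s$,
\[ R_{s',s+1}-2R_{s',s}+R_{s',s-1}\le0, \]
with strict inequality if $|s-s'|=1$.
\end{lemma}

\begin{proof}
By time reversal, assume $s'<s$. Since $R_{s's}$ is the sum of $K_{tt'}$ over $s'<t,t'\le s$, the second difference equals
\[ 2K_{s'+1,s+1}+(K_{s+1,s+1}-K_{ss})+2\sum_{t=s'+1}^{s-1}(K_{t+1,s+1}-K_{ts}). \]
Substitute (\ref{GSeq}). The terms involving $\tilde v$ are nonpositive, because $\tilde v_t\le0$ for $t<T$. Since $v_{s+1}\le0$, the second difference is at most
\[ -2c_{s'+1,s+1}+|v_{s+1}|\,(2U_{s'+1}-U_s-U_{s+1}), \]
and the expression in parentheses is nonnegative. By Lemma \ref{LemK}, using $c_{1,s+1}=v_1|v_{s+1}|$ and $h_1=v_1U_T$,
\[ c_{s'+1,s+1}\ge c_{1,s+1}\,h_{s'+1}/h_1\ge|v_{s+1}|\,U_{s'+1}. \]
So the second difference is at most $-c_{s'+1,s+1}(U_s+U_{s+1})/U_{s'+1}$. This is nonpositive, and it is negative for $s'=s-1$ by Lemma \ref{LemK}(c).
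\end{proof}

\begin{lemma}\label{LemNet}
For every window $W$, the vector $\kappa^W$ exists and is unique. There is a symmetric matrix $L^W$ with zero row sums, nonpositive off-diagonal entries, and negative entries next to the diagonal, such that
\begin{equation}\label{curv}
L^WR_Wp=2(\kappa^W-p)\qquad\text{whenever }\textstyle\sum_{s\in W}p_s=1.
\end{equation}
\end{lemma}

\begin{proof}
For one cluster, form the consecutive-period contrasts $(\nabla\epsilon)_s=\epsilon_{s+1}-\epsilon_s$ for $s=0,\ldots,T$, where $\epsilon_0=\epsilon_{T+1}=0$. Their covariance $L=\nabla\Sigma\nabla^\top$ has zero row sums. For $0<s<s'<T$,
\begin{gather*}
L_{ss'}=-\int r^{s'-s-1}(1-r)^2\,\mu(dr),\qquad L_{0T}=-\gamma(T-1).
\end{gather*}
For $0<s<T$, we have $L_{0s}=L_{T-s,T}=-\int r^{s-1}(1-r)\,\mu(dr)$. So $L$ has the stated signs and is the Laplacian of a connected network.

The matrix $\nabla$ has full column rank, so $\nabla^\top L^+\nabla=K$, where $L^+$ is the pseudoinverse. Also $\nabla(x_s-x_{s'})=e_s-e_{s'}$, where $e_s$ is a unit vector. Thus $R_{ss'}=(e_s-e_{s'})^\top L^+(e_s-e_{s'})$ is the effective resistance between $s$ and $s'$.

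Eliminate the nodes outside $W$ one at a time. Eliminating $j$ replaces $L_{ss'}$ by $L_{ss'}-L_{sj}L_{js'}/L_{jj}$. This preserves the zero row sums and the effective resistances between the remaining nodes, and it cannot increase an off-diagonal entry. Call the result $L^W$.

Let $d$ be the diagonal of $(L^W)^+$. Then $R_W=d\one^\top+\one d^\top-2(L^W)^+$. So (\ref{curv}) holds with $\kappa^W=\frac12L^Wd+\one/|W|$, whose entries sum to one. The kernel of $L^W$ consists of the constant vectors. Hence $R_Wp$ is constant exactly when $p=\kappa^W$.
\end{proof}

\begin{theorem}\label{ThmWindow}
Let $\gamma$ satisfy (\ref{CM}) with $0<\gamma(1)<\gamma(0)$, and let $S$ be any window. The complete problem on $S$ has a unique optimal allocation $p$, and its support is a window. The procedure of Section \ref{Complete} terminates and returns $p$.
\end{theorem}

\begin{proof}
The vectors $x_s$ are affinely independent, so (\ref{R}) is strictly concave on the simplex. There is thus a unique maximizer $p$. It has at least two support points, since a single sequence gives $P=0$. The optimality conditions state that
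\[ z(s)=p^\top Rp-(Rp)_s \]
is nonnegative on $S$ and zero on the support of $p$. By Lemma \ref{LemConcave}, the second difference of $z$ is nonnegative at any interior point $s$ of $S$ with $p_s=0$. It is positive if, in addition, $s$ is adjacent to a support point.

If the support had a gap, $z$ would be convex across the gap, nonnegative, and zero at both ends of it. So $z$ would vanish throughout the gap, contradicting the positive second difference next to a support point. The support is therefore a window. On either side of this window, $z$ is convex and reaches zero at the support. It is thus nonincreasing toward the support, and strictly decreasing while it is positive.

For any window $W\subseteq S$ containing the support, (\ref{curv}) gives
\begin{equation}\label{key}
\kappa^W_s=p_s-\frac12\sum_{s'\in W,\,s'\ne s}|L^W_{ss'}|\,\{z(s)-z(s')\}.
\end{equation}
If $p_s>0$, then $z(s)=0$ and (\ref{key}) gives $\kappa_s^W\ge p_s>0$. The procedure therefore never deletes a support point, and so it terminates.

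At termination, both end weights are nonnegative. Suppose that $z$ is not identically zero on $W$. Its maximum over $W$ is then attained at an end $s$ with $p_s=0$, and $z$ is strictly smaller at the neighbor of $s$ in $W$. By Lemma \ref{LemNet} and (\ref{key}), $\kappa_s^W<0$, a contradiction. Hence $z=0$ on $W$, and $\kappa^W=p$.
\end{proof}

\begin{remark}
Deleting negative weights is analogous to Chandrasekaran's method for linear complementarity problems.\cite{Chandra} It is Lemma \ref{LemConcave} that allows attention to be restricted to the ends.
\end{remark}

\begin{remark}
Convex decay alone does not give a support without gaps. Take $T=14$ and $\gamma(h)=\max(7-h,0)$. The network has unit conductances and joins $0$ to $14$ by the six paths $0,s,s+7,14$, for $s=1,\ldots,6$, and the path $0,7,14$. Let $p$ be uniform on $\{1,\ldots,13\}\setminus\{7\}$. Then $(Rp)_s$ equals $107/90$ on the support, $106/90$ at $s=7$, and $70/90$ at $s=0$ and $s=14$. So $p$ is the unique optimum, and it skips the central crossover time.
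\end{remark}

\begin{corollary}\label{CorExact}
Under the assumptions of Theorem \ref{ThmWindow}, an optimal allocation of $I$ whole clusters can be computed in a number of arithmetic operations polynomial in $T$ and $\log I$.
\end{corollary}

\begin{proof}
Let $N_t$ be the number of clusters on intervention in period $t$. The designs correspond to integers $0\le N_1\le\cdots\le N_T\le I$, with some initial values fixed at $0$ and some final values fixed at $I$ according to $S$. We have
\[ u^\top Ku=\sum_th_tu_t^2+\sum_{t<t'}c_{tt'}(u_t-u_{t'})^2. \]
Applying this to $u=x_s-F$ and summing over clusters gives
\[ I\,P=\sum_th_tN_t(I-N_t)+\sum_{t<t'}c_{tt'}(N_{t'}-N_t)(I-N_{t'}+N_t). \]
By Lemma \ref{LemK}, $-P$ is a sum of convex functions of single variables and of their differences. Ahuja, Hochbaum and Orlin show that such a function can be minimized over bounded integer variables, subject to bounds on their differences, in time polynomial in the number of terms and the logarithm of the range.\cite{AHO}
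\end{proof}

\section{Closed form for exponential decay}\label{appC}

\begin{theorem}\label{ThmExp}
Let $\gamma(h)=\sigma^21\{h=0\}+\tau^2r^h$, with $\sigma^2,\tau^2>0$ and $0<r<1$. For $W=\{k,\ldots,T-k\}$, the vector $\sum_s\kappa^W_sx_s$ is the vector $F$ in (\ref{closed}). The optimal design on $S=\{k_0,\ldots,T-k_0\}$ is given by the smallest $k\ge k_0$ for which $F_{k+1}\ge0$.
\end{theorem}

\begin{proof}
Take $F$ from (\ref{closed}), with $F_0=0$ and $F_{T+1}=1$. Put $p_s=F_{s+1}-F_s$ and $G=F-\frac12\one$. Then $p$ is supported on $W$, sums to one, and satisfies $F=\sum_sp_sx_s$. Up to a constant in $s$, we have $(Rp)_s=(x_s-F)^\top K(x_s-F)$. Therefore
\[ (Rp)_{t-1}-(Rp)_t=2\{d_t-(KG)_t\},\qquad d_t=\frac12\sum_{t'}K_{tt'}\operatorname{sgn}(t'-t). \]
To prove that $p=\kappa^W$, we must show that $KG=d$ on the \emph{free} periods $k<t\le T-k$.

Define the matrix $Q_x$ by $(Q_xz)_t=2\cosh(x)z_t-z_{t-1}-z_{t+1}$, with boundary conditions $z_0=rz_1$ and $z_{T+1}=rz_T$. Direct multiplication shows that $(r^{|t-t'|})=2\sinh(\lambda)\,Q_\lambda^{-1}$. Since $Q_\alpha=Q_\lambda+2\delta\,\mathrm{Id}$, it follows that
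\[ \sigma^2K=\mathrm{Id}-2\delta Q_\alpha^{-1}. \]
We now use the centered coordinate $y=t-(T+1)/2$. The function $\varphi(y)=\cosh(\psi-\alpha y)$ solves the homogeneous recurrence for $Q_\alpha$. It also satisfies the right boundary condition, because the definition of $\eta$ gives $\cosh(\eta-\alpha/2)=r\cosh(\eta+\alpha/2)$. Its reflection satisfies the left boundary condition. Hence, for $y\le y'$,
\[ (Q_\alpha^{-1})_{tt'}=\frac{\varphi(-y)\varphi(y')}{\sinh\alpha\sinh2\psi}. \]
Summing the geometric series gives
\[ \sum_{t'>t}\varphi(y')=\frac{\sinh(\psi-\alpha y-\alpha/2)-\sinh\eta}{2\sinh(\alpha/2)}, \]
with the reflected formula for the sum of $\varphi(-y')$ over $t'<t$. Consequently $\sigma^2d_t=B_1\sinh\alpha y+B_2\sinh2\alpha y$, where
\[ B_1=\frac{\delta\sinh\eta}{2\sinh(\alpha/2)\sinh\alpha\cosh\psi},\qquad B_2=E(\cosh2\alpha-\cosh\lambda). \]

Let $z=Q_\alpha^{-1}G$, and define
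\[ z^\circ(y)=\frac{C_1\sinh\lambda y-B_1\sinh\alpha y}{2\delta}-\frac E2\sinh2\alpha y . \]
Since $C_2-B_2=-\delta E$, we have $2\delta z^\circ=G-\sigma^2d$ on the free periods. It therefore suffices to show that $z=z^\circ$ there.

The recurrence for $Q_\alpha$ multiplies $\sinh xy$ by $2(\cosh\alpha-\cosh x)$, so it maps $z^\circ$ to $G$ on the free periods. Both $z$ and $z^\circ$ are odd in $y$. Thus $z-z^\circ=C\sinh\alpha y$ for $k\le t\le T+1-k$, for some constant $C$. To determine $C$, use the linear functional
\[ \mathcal W(f)=\varphi(\ell-\tfrac12)f(\ell+\tfrac12)-\varphi(\ell+\tfrac12)f(\ell-\tfrac12). \]
The addition formulas give $\mathcal W(\sinh xy)=J(x)$ and $J(\alpha)=\sinh\alpha\cosh\psi$. Summation by parts, together with the right boundary condition, gives
\[ \mathcal W(z)=\sum_{t>T-k}\varphi(y)G_t=\frac{\sinh\zeta-\sinh\eta}{4\sinh(\alpha/2)} . \]
By the definitions of $C_1$ and $B_1$,
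\[ \mathcal W(z^\circ)=\frac{C_1J(\lambda)}{2\delta}-\frac{EJ(2\alpha)}2-\frac{B_1J(\alpha)}{2\delta}=\frac{\sinh\zeta-\sinh\eta}{4\sinh(\alpha/2)} . \]
So $CJ(\alpha)=0$, and $C=0$. This proves that $p=\kappa^W$. Both end weights of $\kappa^W$ equal $F_{k+1}$, so the final claim follows from Theorem \ref{ThmWindow}.
\end{proof}

\end{document}
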